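\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{xrem}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\el}{\mathcal{L}}
\newcommand{\fish}{\mathcal{I}}
\newcommand{\good}{\mathcal{G}}
\newcommand{\rate}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}

\title{Exact Rate of Entropy Decay in the\\ Partially Thermostated Kac Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Kac's model with $N$ particles, $m$ of which are coupled to a Maxwellian thermostat. Tossounian and Vaidyanathan bounded the decay rate of the relative entropy from below by a quantity of order $m/N^2$, whereas the spectral gap $\Delta$ has order $m/N$. We show that the optimal rate for data with $p$ moments is $\min\{2\Delta,\Lambda_p\}$, where the exponent $\Lambda_p$ increases from $\Lambda_2=\Delta$ to a value above $2\Delta$ and is explicit as $N\to\infty$. We prove i) an upper bound on the entropy per particle that is uniform in $N$ and $m$; ii) the asymptotic formula $(\frac14\bar a^2+o(1))Ne^{-2\Delta t}$ for product data with enough moments, where $\bar a$ is a weighted excess energy; iii) a formula for the decay rate of an individual solution. The second result gives a cutoff at time $\log N/(2\Delta)$.
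\end{abstract}

\section{Introduction}

In Kac's model \cite{Kac}, pairs among $N$ one-dimensional velocities are rotated by random angles at random times. The spectral gap of this process stays positive as $N\to\infty$ \cite{Jan,CCL}. Since $L^2$ norms of product states grow exponentially with $N$, one would rather control the relative entropy. This is harder. Villani's lower bound on the ratio of entropy production to entropy has order $1/N$ \cite{Vil}. Einav showed that this order is nearly attained \cite{Ein}, and Gao, Wang and Xia showed that the bound is exact \cite{GWX}.

Bonetto, Loss and Vaidyanathan obtained an entropy rate independent of $N$ by attaching a thermostat to every particle \cite{BLV}. Tossounian and Vaidyanathan \cite{TV} attached it to only $m<N$ particles, so that the collisions are needed to reach equilibrium. They proved that the gap $\Delta$ has order $m/N$, and that the entropy decays at least at a rate of order $m/N^2$. They suggested that the latter bound could be improved for suitable initial data, and pointed to $2\Delta$ as the ceiling imposed by linearization. Propagation of chaos for this model was proved in \cite{Tos}.

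Two later developments bear on the problem. Bonetto, Geisinger, Loss and Ried \cite{BGLR} bounded the entropy of a Kac system coupled to a reservoir by the factor that governs the decay of its energy. Bonetto, Han and Loss \cite{BHL} gave a short proof using Fisher information. Their argument adapts to the present model and gives the rate $\Delta$, which we therefore do not claim as new. Caputo, Quattropani and Sau \cite{CQS} showed that the gap of boundary-driven energy exchange models is a one-particle eigenvalue. Appendix \ref{A:gap} verifies the corresponding fact for the velocity process.

In this paper we go beyond the rate $\Delta$ and find the true rate. It depends on the tails of the initial state, and it reaches $2\Delta$ once a finite number of moments exist. For the nonlinear Kac equation, a dependence of the total variation rate on moments appears in \cite{DGR}. Our proofs use the Gaussian representation of \cite{BGLR,BHL}. They also use a variant of the hidden temperatures and Poisson coupling of De Masi, Ferrari and Gabrielli \cite{DFG} (see also \cite{GRT}), and an expansion of permutation mixtures in symmetric polynomials in the spirit of Han and Niles-Weed \cite{HNW}.

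\section*{Description of Model and Results}

Fix $\lambda,\mu>0$ and let $1\le m<N$. We take the bath temperature to be $1$ and write $\gamma$ for the standard Gaussian in any dimension. Each pair of velocities is rotated by a uniform angle at rate $2\lambda/(N-1)$. Each of the first $m$ velocities is replaced by a fresh standard Gaussian at rate $\mu$. The density $f_t$ of the velocity vector $X(t)$ then solves the equation of \cite{TV},
\begin{equation}\label{E:mast}
\partial_t f=\frac{2\lambda}{N-1}\sum_{i<j}(Q_{ij}-I)f+\mu\sum_{k=1}^m(R_k-I)f ,
\end{equation}
where $Q_{ij}$ averages over rotations of $(v_i,v_j)$ and $R_kf=\gamma(v_k)\int f\,dv_k$. For $h=f/\gamma$ this reads $\partial_th=-\el h$, with $\el$ self-adjoint on $L^2(\gamma)$.

The two groups $I_1=\{1,\dots,m\}$ and $I_2=\{m+1,\dots,N\}$ have sizes $N_1,N_2$. As in \cite{TV}, $f_0$ is assumed \emph{symmetric}, that is, invariant under permutations within each group. We write $V=X(0)$ and
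\[
S(f)=\Ent(f/\gamma)=\int f\log\frac f\gamma ,\qquad M_p=1+\max_i\EE|V_i|^p .
\]
Put $\lambda_N=N\lambda/(N-1)$. The gap $\Delta=\Delta(\lambda)$ is the smaller root of
\[
\Xi(x)=x^2-(\lambda_N+\mu)x+\frac{m\lambda\mu}{N-1}.
\]
A corresponding eigenfunction is $a(v)=N^{-1}\sum_i\psi_i(v_i^2-1)$. Here $\psi$ is positive and constant on each group, $|\psi|^2=N$, and $\psi_1/\psi_N=(\lambda_N-\Delta)/(\lambda_N+\mu-\Delta)$. We set $\bar a=\EE a(V)$.

Let $A_t$ be the random matrix obtained by running the process with a thermostat that sets velocities to zero. It is a product of rotations and coordinate projections. Given the clocks and angles, $X(t)-A_tV$ is a centered Gaussian and $\gamma$ is preserved. Hence
\begin{equation}\label{E:rep}
X(t)\overset{\rm law}{=}A_tV+(I-A_tA_t^T)^{1/2}Z ,
\end{equation}
with $A_t$, $V$ and $Z\sim\gamma$ independent. For $p\ge2$ and $v\ne0$ define
\[
\Lambda_p=-\lim_{t\to\infty}\frac1t\log\EE|A_tv|^p .
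\]
We will see that $\Lambda_2=\Delta$, and that $\Lambda_p$ increases to $\Lambda_\infty=\min\{2\lambda,m\mu\}>2\Delta$. As $N\to\infty$, $\Lambda_p$ is asymptotic to $\min\{p\Delta/2,\Gamma_p\}$, where
\[
\Gamma_p=2\lambda(1-2c_p)+\Delta(2c_p\lambda),\qquad c_p=\frac1{2\pi}\int_0^{2\pi}|\cos\theta|^p\,d\theta .
\]

Our main estimate, Theorem \ref{T:main}, is
\[
S(f_t)\le C\,\bigl(S(f_0)+NM_p\bigr)\exp\bigl(-t\min\{2\Delta,(1-\eps)\Lambda_p\}\bigr),
\]
with $C$ independent of $N$, $m$ and $f_0$. Theorem \ref{T:asym} shows that, for product data with enough moments,
\[
S(f_t)=\bigl(\tfrac14\bar a^2+o(1)\bigr)Ne^{-2\Delta t}\qquad\text{as }\Delta t\to\infty ,
\]
again uniformly in $N$ and $m$. Theorem \ref{T:rate} shows that every solution of finite entropy with $\bar a\neq0$ has decay rate exactly $\min\{2\Delta,\Lambda_{p_*}\}$, where $p_*$ is the supremum of the orders of its finite moments.

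Section \ref{S:mom} studies $\Lambda_p$. Sections \ref{S:ent}, \ref{S:asym} and \ref{S:rate} prove the three theorems in turn.

\section{Decay of Moments}\label{S:mom}

Throughout, $s=p/2\ge1$, $0<\eps<1$ and
\[
r_1=(1-\eps)\Lambda_p .
\]
Unless stated otherwise, constants $C$ depend only on $\lambda,\mu,p,\eps$.

The energies $\eta_i(t)=(A_tv)_i^2$ form a Markov process, which we call the \emph{absorbed process}. A collision replaces $(\eta_i,\eta_j)$ by $(B,1-B)(\eta_i+\eta_j)$, with $B\sim\mathrm{Beta}(\frac12,\frac12)$. The thermostat sets $\eta_k=0$. For given $\eta(0)$ the mean of $\eta(t)$ is $e^{-tH}\eta(0)$, where $H$ is the symmetric matrix with
\[
g\cdot Hg=\frac{\lambda}{N-1}\sum_{i<j}(g_i-g_j)^2+\mu\sum_{k\le m}g_k^2 .
\]
The excess energies $\EE X_i(t)^2-1$ also evolve by $e^{-tH}$. On vectors that are constant on each group, $H$ has characteristic polynomial $\Xi$. On vectors of sum zero supported in one group, it acts as $\lambda_N$ or $\lambda_N+\mu$. Since $\Xi$ is negative at $m\lambda/(N-1)$ and at $m\mu/N$,
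\begin{equation}\label{E:Dbd}
\frac mN\,\frac{\lambda\mu}{2\lambda+\mu}\le\Delta<\min\Bigl\{\frac{m\lambda}{N-1},\frac{m\mu}{N}\Bigr\},
\end{equation}
and all other eigenvalues of $H$ exceed $\lambda$.

For $0\le\kappa\le\Delta$, let $\varphi^\kappa$ equal $1$ on $I_2$ and $(\lambda_N-\kappa)/(\lambda_N+\mu-\kappa)$ on $I_1$. Every entry of $(H-\kappa)\varphi^\kappa$ equals $\Xi(\kappa)/(\lambda_N+\mu-\kappa)\ge0$. As $e^{-tH}$ has nonnegative entries,
\begin{equation}\label{E:sup}
\|e^{-tH}\|_{\infty\to\infty}\le\Bigl(1+\frac{\mu}{\eps\lambda}\Bigr)e^{-\kappa t}
\qquad\text{for }0\le\kappa\le\min\{\Delta,(1-\eps)\lambda\}.
\end{equation}
The value $\kappa=(1-\eps)\Delta$ is always allowed.

\begin{lem}\label{L:Lam}
The limit $\Lambda_p$ exists and does not depend on $v$. For some $c>0$, which may depend on $N$ and $m$,
\begin{equation}\label{E:two}
c|v|^pe^{-\Lambda_pt}\le\EE|A_tv|^p\le c^{-1}|v|^pe^{-\Lambda_pt}.
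\end{equation}
The function $p\mapsto\Lambda_p$ is continuous, concave and nondecreasing on $[2,\infty)$. Moreover,
\[
\Lambda_2=\Delta,\qquad\Lambda_p\le\min\{s\Delta,\Gamma_p\},\qquad
\Lambda_\infty:=\lim_{p\to\infty}\Lambda_p=\min\{2\lambda,m\mu\}>2\Delta .
\]
\end{lem}

\begin{proof}
Given the clocks and the variables $B$, the absorbed process is linear in $\eta(0)$. Thus $\EE|A_tv|^p=\EE(\sum_iv_i^2k_i(t))^s$, where $k_i(t)\in[0,1]$ is the surviving part of a unit of energy placed at $i$. Let $b(t)=\max_i\EE k_i(t)^s$. By convexity $\EE|A_tv|^p\le|v|^pb(t)$.

With positive probability, at least half of the energy placed at $i$ is at $j$ at time $1$. Hence $\EE k_i(t)^s\ge\EE k_i(t+1)^s\ge c\,\EE k_j(t)^s$. Keeping only the largest $v_i^2$ gives $\EE|A_tv|^p\ge c|v|^pb(t)$, with a new $c$. The Markov property now gives $c\,b(t)b(u)\le b(t+u)\le b(t)b(u)$. Fekete's lemma yields $e^{-\Lambda_pt}\le b(t)\le c^{-1}e^{-\Lambda_pt}$, and so \eqref{E:two}.

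Monotonicity follows from $k_i\le1$, and concavity from H\"older's inequality. The formula for the mean gives $\Lambda_2=\Delta$. Jensen's inequality gives $\Lambda_p\le s\Delta$, and with it continuity at $p=2$.

The moments $y_i=\EE\eta_i^s$ satisfy
\begin{equation}\label{E:y}
y_i'=\frac{2\lambda}{N-1}\sum_{j\ne i}\bigl(c_p\EE(\eta_i+\eta_j)^s-y_i\bigr)-\mu\one_{i\le m}\,y_i .
\end{equation}
Let $H_p$ be the sum of $2\lambda(1-2c_p)I$ and the matrix $H$ with $\lambda$ replaced by $2c_p\lambda$. Its least eigenvalue is $\Gamma_p$, with a positive eigenvector. Since $(x+x')^s\ge x^s+x'^s$, we have $y'\ge-H_py$. Pairing with that eigenvector gives $\Lambda_p\le\Gamma_p$.

Particle $N$ avoids all collisions with probability $e^{-2\lambda t}$, and no thermostat acts with probability $e^{-m\mu t}$. So $\Lambda_\infty\le\min\{2\lambda,m\mu\}$. Conversely, letting $p\to\infty$ in $e^{-\Lambda_pt}\le b(t)$ gives $e^{-\Lambda_\infty t}\le\max_i\PP(k_i(t)=1)$. The event $k_i(t)=1$ requires that no thermostat has hit the support of the energy. Until it is hit, this support gains a site at rate at least $2\lambda$ unless it is full, and when full it is hit at rate $m\mu$. The probability is therefore $O\bigl((1+t)^Ne^{-t\min\{2\lambda,m\mu\}}\bigr)$. This identifies $\Lambda_\infty$, and \eqref{E:Dbd} gives $\Lambda_\infty>2\Delta$.
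\end{proof}

We next remove the dependence of the constants on $N$ and $m$.

\begin{prop}\label{P:mom}
Suppose $\max_i\EE\eta_i(0)^s\le M$. Then
\begin{equation}\label{E:mom}
\max_i\EE\eta_i(t)^s\le CMe^{-r_1t}.
\end{equation}
If $s\ge2$, then also, for every $g\in\RR^N$,
\begin{equation}\label{E:fluc}
\EE\bigl|g\cdot(\eta(t)-e^{-tH}\eta(0))\bigr|^s\le C|g|^sMe^{-r_1t}.
\end{equation}
Finally, $\Lambda_p/\min\{s\Delta,\Gamma_p\}\to1$ as $N\to\infty$, uniformly in $m$.
\end{prop}

\begin{proof}
For $s=1$ use \eqref{E:sup} and $\Gamma_2=\Delta$. Let $s>1$ and $r_2=(1-\eps)\min\{s\Delta,\Gamma_p\}\ge r_1$. We prove \eqref{E:mom} with the rate $r_2$ for $N\ge N_0(\lambda,\mu,p,\eps)$. This forces $\Lambda_p\ge r_2$ for these $N$, which proves the last assertion. The finitely many cases $N<N_0$ of \eqref{E:mom} follow from \eqref{E:two}.

Take $\kappa=(1-\eps/2)\Delta$ and $W=\varphi^\kappa\cdot\eta/N$. Then $W\le N^{-1}\sum_i\eta_i\le CW$. Put $w=\EE W^s$. Let $y^*$ and $w^*$ be the suprema over $u\le t$ of $e^{r_2u}|y(u)|_\infty$ and $e^{r_2u}w(u)$. They are finite because the total energy does not increase.

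For every $\delta>0$ we have $(x+x')^s\le(1+\delta)(x^s+x'^s)+C_\delta\min\{x,x'\}^s$. Also,
\[
\frac1{N-1}\sum_{j\ne i}\min\{\eta_i,\eta_j\}^s\le C\eta_i^{s-1}W .
\]
Together with Young's inequality, \eqref{E:y} therefore gives, for every $\delta>0$,
\[
y_i'\le-(H_py)_i+\delta|y|_\infty+C_\delta w .
\]
By \eqref{E:sup} applied with $2c_p\lambda$, we have $\|e^{-tH_p}\|_{\infty\to\infty}\le Ce^{-(1-\eps/2)\Gamma_pt}$. This rate exceeds $r_2$ by at least $\eps\lambda(1-2c_p)>0$. Duhamel's formula, with $\delta$ small, yields
\begin{equation}\label{E:ystar}
y^*\le C(M+w^*).
\end{equation}

The drift of $W$ is at most $-\kappa W$. Only thermostat events and collisions between the two groups change $W$. Their total rate is at most $(2\lambda+\mu)m\le C\Delta N$, and each produces a jump $J$ with $\|J\|_s\le2|y|_\infty^{1/s}/N$. The Taylor remainder $(W+J)^s-W^s-sW^{s-1}J$ is at most $C|J|^s$ if $s\le2$, and at most $C(W^{s-2}J^2+|J|^s)$ if $s>2$. Since $w\le|y|_\infty$, H\"older's inequality gives
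\[
w'\le-s\kappa w+C\Delta N^{1-\min\{s,2\}}|y|_\infty .
\]
As $s\kappa-r_2\ge\eps s\Delta/2$, we get $w^*\le M+CN^{1-\min\{s,2\}}y^*$. For large $N$, this and \eqref{E:ystar} give $y^*\le CM$.

For \eqref{E:fluc}, let $g(u)=e^{-uH}g$ and consider the martingale $\mathcal M_u=g(t-u)\cdot\eta(u)$. The Burkholder--Rosenthal inequality \cite{Bur,LLP} states, for $s\ge2$, that
\[
\EE|\mathcal M_t-\mathcal M_0|^s\le C_s\Bigl(\EE\langle\mathcal M\rangle_t^{s/2}+\EE\sum_{u\le t}|\mathcal M_u-\mathcal M_{u-}|^s\Bigr),
\]
where $\langle\mathcal M\rangle$ is the predictable quadratic variation. Since $r_1/s\le(1-\eps)\Delta$, the spectral theorem gives $|g(u)|\le|g|e^{-r_1u/s}$ and
\[
K:=\int_0^\infty e^{2r_1u/s}\,g(u)\cdot Hg(u)\,du\le\frac{|g|^2}{2\eps}.
\]
A jump of $\mathcal M$ at time $t-u$ is bounded by $|g_i(u)-g_j(u)|(\eta_i+\eta_j)$ or by $|g_k(u)|\eta_k$. Minkowski's inequality and \eqref{E:mom} give $\|\langle\mathcal M\rangle_t\|_{s/2}\le C(Me^{-r_1t})^{2/s}K$. In the same way, the expected sum of the $s$-th powers of the jumps is at most $C|g|^{s-2}Me^{-r_1t}K$. This proves \eqref{E:fluc}.
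\end{proof}

We will often use H\"older's inequality in the form
\begin{equation}\label{E:hold}
\EE W^2\le(\EE W)^{1-\vartheta}(\EE W^s)^{\vartheta},\qquad\vartheta=\frac1{s-1},\quad s>2,\quad W\ge0 .
\end{equation}

\section{Approach to Equilibrium in Entropy}\label{S:ent}

\begin{thm}\label{T:main}
Let $p\ge2$ and $0<\eps<1$. There is a constant $C=C(\lambda,\mu,p,\eps)$ such that, for all $1\le m<N$, all symmetric $f_0$ and all $t\ge0$,
\[
S(f_t)\le C\bigl(S(f_0)+NM_p\bigr)e^{-rt},\qquad r=\min\{2\Delta,(1-\eps)\Lambda_p\}.
\]
\end{thm}

Before the proof we note how many moments give the full rate.

\begin{cor}\label{C:full}
Let $0<\alpha<1$, and let $p>4$ satisfy $c_p<(1-\alpha)/(2-\alpha)$. There are $\eps,C>0$ such that, for all large $N$ and all $m\le\alpha N$,
\[
\Lambda_p\ge(2+\eps)\Delta\qquad\text{and}\qquad S(f_t)\le C\bigl(S(f_0)+NM_p\bigr)e^{-2\Delta t}.
\]
If $\alpha\le2/5$, every $p>4$ qualifies. If $p\ge p_0(\lambda,\mu,\alpha)$, then $N$ need not be large.
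\end{cor}

\begin{proof}
Comparing quadratic forms gives $\Delta(2c_p\lambda)\ge2c_p\Delta$, and \eqref{E:Dbd} gives $\Delta<\alpha\lambda_N$. Thus
$\Gamma_p/\Delta\ge2c_p+2(1-2c_p)(1-1/N)/\alpha$, and the limit of the right side exceeds $2$. Now apply Proposition \ref{P:mom} and the theorem. The last two claims follow from $c_4=3/8$, and from $\Lambda_\infty>2\Delta$ for each of the finitely many remaining pairs $(N,m)$.
\end{proof}

The proof of the theorem has two parts. We first show that it suffices to estimate a smoothed solution, with an amount of smoothing independent of $N$. We then approximate the smoothed solution by a mixture of product states, in which symmetry makes the entropy quadratic in the surviving energy.

The thermostat fails to smooth only those directions in which $A_t$ is almost an isometry. The first lemma shows that such directions are rare. For a matrix $0\le K\le I$ and $0<\zeta\le\frac12$, let $\Pi_\zeta(K)$ be its spectral projection for the interval $(1-\zeta,1]$. Define
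\[
q_\zeta(\tau)=\sup\max_i\EE\,\Pi_\zeta(A_{\tau/r}^TA_{\tau/r})_{ii},\qquad q(\tau)=\lim_{\zeta\downarrow0}q_\zeta(\tau),
\]
where the supremum is over all $1\le m<N$ and all $0<r\le r_1$.

\begin{lem}\label{L:iso}
We have $e^\tau q(\tau)\to0$ along $\tau=2^n$, $n\to\infty$.
\end{lem}

\begin{proof}
Reversing the order of the events and the signs of the angles shows that $A_t^T$ has the law of $A_t$. This law is also invariant under conjugation by diagonal sign matrices and by permutations within the groups.

Let $A,A'$ be independent copies of $A_{\tau/r}$, so that $A'A$ is a copy of $A_{2\tau/r}$. Put
\[
\Pi=\Pi_\zeta(A^TA),\quad\Theta=\Pi_\zeta(AA^T),\quad P=\Pi_\zeta(A'^TA'),\quad\Pi'=\Pi_{\zeta'}(A^TA'^TA'A).
\]
The first three have the same law, and $\Theta A=A\Pi$. Write $q_1=\max_j\EE P_{jj}$ and $q_2=\max_j\EE P_{jj}^2$.

If $x$ is a unit vector in the range of $\Pi'$, then $1-|Ax|^2$ and $|Ax|^2-|A'Ax|^2$ are at most $\zeta'$. Hence each of $|x-A^TAx|$, $|(I-\Theta)Ax|$ and $|(I-P)Ax|$ is at most $\sqrt{\zeta'/\zeta}$. It follows that
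\[
\|(I-A^T\Theta P\Theta A)\Pi'\|\le4\sqrt{\zeta'/\zeta}.
\]
Transposing and applying the result to the $i$-th basis vector $\mathbf e_i$, we find
\begin{equation}\label{E:Pi}
\Pi'_{ii}\le2|\Theta Py|^2+32\zeta'/\zeta,\qquad y=\Theta A\mathbf e_i,\quad|y|^2\le\Pi_{ii}.
\end{equation}

Since $P$ is independent of $(\Theta,y)$, we may replace it by $DPD$, where $D$ is a diagonal matrix of independent fair signs. The fourth moment of the signs consists of three pairings and a diagonal correction, whose contribution is nonpositive. Therefore
\begin{align*}
\EE_D|\Theta DPDy|^2
&\le\sum_{j,k}\bigl(y_jP_{jj}\Theta_{jk}P_{kk}y_k+y_j^2P_{jk}^2\Theta_{kk}+y_jy_kP_{jk}^2\Theta_{jk}\bigr)\\
&\le3\sum_jy_j^2P_{jj}^2+2\sum_{j\ne k}y_j^2P_{jk}^2\Theta_{kk}.
\end{align*}
Here we used $\Theta\le I$ and $\Theta_{jk}^2\le\Theta_{jj}\Theta_{kk}$. Since $\sum_kP_{jk}^2=P_{jj}$, permutation invariance gives $\EE P_{jk}^2\le2q_1/N_c$ for $k\in I_c\setminus\{j\}$. Also $\EE[\Pi_{ii}\Theta_{kk}]\le q_2$ by Cauchy--Schwarz. Thus
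\begin{equation}\label{E:eleven}
\EE|\Theta Py|^2\le11\,q_1q_2 .
\end{equation}

Let $s'=\max\{s,3\}$ and $b=(1-\eps/2)/(1-\eps)>1$. We have $\Theta\le2AA^T$, and $(AA^T)_{jj}$ is the conditional variance of $(AZ)_j$. Applying \eqref{E:mom} with $s'$ and $\eps/2$ gives $\EE\Theta_{jj}^{s'}\le Ce^{-b\tau}$. By \eqref{E:hold}, $q_2\le Cq_1^{1-\vartheta}e^{-\vartheta b\tau}$ with $\vartheta=1/(s'-1)$.

Insert this in \eqref{E:Pi} and \eqref{E:eleven} and take suprema. Letting $\zeta'\to0$ and then $\zeta\to0$ gives
\[
q(2\tau)\le Cq(\tau)^{2-\vartheta}e^{-\vartheta b\tau}.
\]
So $x_n=\max\{1,e^{b2^n}q(2^n)\}$ satisfies $x_{n+1}\le Cx_n^{2-\vartheta}$, whence $\log x_n=O((2-\vartheta)^n)=o(2^n)$. Since $b>1$, the lemma follows.
\end{proof}

Let $O_\sigma f$ be the law of $e^{-\sigma}X+\sqrt{1-e^{-2\sigma}}Z$ for $X\sim f$. This Ornstein--Uhlenbeck semigroup commutes with the evolution \eqref{E:mast}. Let $\fish(h\gamma)=\int|\nabla h|^2/h\,d\gamma$ be the Fisher information. We recall that $\fish$ is convex, that $\frac d{d\sigma}S(O_\sigma f)=-\fish(O_\sigma f)$, and that $\fish(O_\sigma f)$ is nonincreasing in $\sigma$ (see \cite{BHL}).

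\begin{lem}\label{L:smooth}
For every $\delta>0$ there are $\tau,\sigma>0$, depending only on $\lambda,\mu,p,\eps,\delta$, with the following property. If $0<r\le r_1$, $T=\tau/r$ and $S(f_0)<\infty$, then
\[
S(f_t)\le S(O_{2\sigma}f_t)+\delta e^{-rT}S(f_{t-T})\qquad(t\ge T).
\]
Symmetry of $f_0$ is not needed here.
\end{lem}

\begin{proof}
We may take $t=T$. Suppose first that $h=f_0/\gamma$ is smooth, is bounded above and away from zero, and has bounded gradient. By \eqref{E:rep}, $f_T/\gamma=\EE\,\mathcal K_Ah$, where $A=A_T$ and
\[
\mathcal K_Ah(x)=\int h\bigl(A^Tx+(I-A^TA)^{1/2}z\bigr)\,d\gamma(z).
\]
We have $|\nabla\mathcal K_Ah|\le|\mathcal K_A\nabla h|$. Split the last vector using $\Pi=\Pi_\zeta(A^TA)$. By Cauchy--Schwarz,
\[
\frac{|\Pi\mathcal K_A\nabla h|^2}{\mathcal K_Ah}\le\mathcal K_A\Bigl(\frac{|\Pi\nabla h|^2}{h}\Bigr).
\]
Integration by parts shows that $(I-A^TA)^{1/2}\mathcal K_A\nabla h/\mathcal K_Ah$ is the mean of $z$ under the probability measure proportional to $h(A^Tx+(I-A^TA)^{1/2}z)\,d\gamma(z)$. The squared mean of a measure is at most twice its entropy relative to $\gamma$. This gives the usual reverse logarithmic Sobolev estimate,
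\[
\frac{|(I-\Pi)\mathcal K_A\nabla h|^2}{\mathcal K_Ah}\le\frac2\zeta\bigl(\mathcal K_A(h\log h)-\mathcal K_Ah\log\mathcal K_Ah\bigr).
\]
Integrate both bounds against $\gamma$ and average over $A$. The matrix $\EE\Pi$ is diagonal by sign invariance, so
\[
\fish(f_T)\le q_\zeta(\tau)\fish(f_0)+\frac2\zeta S(f_0).
\]
For any $h$ bounded above and away from zero, apply this to $O_uf_0$ and integrate over $0<u<2\sigma$:
\[
S(f_T)-S(O_{2\sigma}f_T)\le\bigl(q_\zeta(\tau)+4\sigma/\zeta\bigr)S(f_0).
\]
This extends to all $h$ of finite entropy. Indeed, the normalizations of $\min\{h,n\}+1/n$ are eventually dominated by $2(h+1)$, so all three entropies converge. Finally, use Lemma \ref{L:iso} to choose $\tau$, then $\zeta$, then $\sigma$, so that $q_\zeta(\tau)+4\sigma/\zeta\le\delta e^{-\tau}$.
\end{proof}

We turn to the smoothed solution. Fix $\sigma>0$ and put $\rho=e^{-\sigma}$. Constants may now also depend on $\sigma$. We define a hidden process $\omega=(n_i,d_i)_{i\le N}$, with integers $n_i\ge0$ and temperature deficits $d_i\in[0,\rho^2]$.
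\begin{itemize}
\item Initially $d_i=\rho^2$. Given $V$, the $n_i$ are independent Poisson variables with means $\eta_i(0)=\rho^2V_i^2/(2-2\rho^2)$.
\item A thermostat event at $k$ sets $n_k=d_k=0$.
\item At a collision of $i$ and $j$, draw independent variables $B\sim\mathrm{Beta}(\frac12,\frac12)$ and $B'\sim\mathrm{Beta}(\frac12+n_i,\frac12+n_j)$. Both deficits become $B'd_i+(1-B')d_j$. The new $n_i$ is $\mathrm{Binomial}(n_i+n_j,B)$, and $n_i+n_j$ is conserved.
\end{itemize}
The law of $\omega(t)$ is symmetric. Given $V$ and $\omega(t)$, let $G_i(t)$ be independent chi-square variables with $1+2n_i(t)$ degrees of freedom.

\begin{lem}\label{L:hid}
The following hold conditionally on $V$.
\begin{enumerate}
\item[(a)] The vector $((1-d_i)G_i)_i$ at time $t$ has the law of the squared velocities of the process started from $\rho V+\sqrt{1-\rho^2}Z$.
\item[(b)] The vector $\xi(t)=(d_iG_i)_i$ has the law of the absorbed process started from $\xi(0)=\rho^2G(0)$.
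\item[(c)] The vector $n(t)$ can be coupled with the absorbed process started from $\eta(0)$ so that, given $\eta(t)$, the $n_i(t)$ are independent Poisson variables with means $\eta_i(t)$.
\end{enumerate}
\end{lem}

\begin{proof}
At time $0$, (a) is the Poisson representation of a noncentral chi-square law, and (b), (c) hold by definition. Thermostat events clearly preserve all three statements.

Consider a collision. The ratio $B'=G_i/(G_i+G_j)$ has the stated beta law and is independent of $G=G_i+G_j$. With $d'=B'd_i+(1-B')d_j$, the total energy of the pair is $(1-d')G$ in (a) and $d'G$ in (b). The collision splits $G$ into $BG$ and $(1-B)G$. Given the new values $n_i',n_j'$ and $d'$, the law of $B$ is $\mathrm{Beta}(\frac12+n_i',\frac12+n_j')$. Hence $BG$ and $(1-B)G$ are independent chi-square variables with $1+2n_i'$ and $1+2n_j'$ degrees of freedom. This preserves (a) and (b). Poisson thinning preserves (c).
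\end{proof}

Proposition \ref{P:mom} applies to both $\eta$ and $\xi$, with $M=CM_p$. Note also that
\begin{equation}\label{E:dxi}
d_i\le\tilde d_i:=(1+2n_i)d_i=\EE[\xi_i\mid V,\omega].
\end{equation}

Let $\nu_{n,d}$ be the even law on $\RR$ whose square is $1-d$ times a chi-square variable with $1+2n$ degrees of freedom. Its density is proportional to $v^{2n}e^{-v^2/(2-2d)}$. Put $k=\lceil s\rceil+1$, and define
\[
u_i=\Bigl(\frac{\nu_{n_i,d_i}}{\gamma}-1\Bigr)\one_{n_i<k},\qquad
F_t=\gamma\;\EE\prod_i\bigl(1+u_i(v_i)\bigr).
\]
For functions, $\|\cdot\|$ denotes the norm of $L^2(\gamma)$. The map $d\mapsto\nu_{n,d}/\gamma$ is smooth from $[0,\rho^2]$ to $L^2(\gamma)$, and $\nu_{0,0}=\gamma$. So, for a constant $L$,
\begin{equation}\label{E:u}
\|u_i\|^2\le Lz_i^2,\qquad z_i=\min\{n_i,1\}+d_i .
\end{equation}

\begin{lem}\label{L:W}
The quadratic Wasserstein distance satisfies $W_2^2(O_\sigma f_t,F_t)\le CNM_pe^{-r_1t}$.
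\end{lem}

\begin{proof}
By Lemma \ref{L:hid}(a), randomizing all signs in $O_\sigma f_t$ gives the law $\EE\bigotimes_i\nu_{n_i,d_i}$. A collision gives both particles fresh signs, independent of all energies. It is therefore enough to randomize the signs of the particles that have not collided. The squared cost is at most $CNM_pe^{-2\lambda t}$, and $2\lambda\ge r_1$.

To reach $F_t$, replace each coordinate with $n_i\ge k$ by an independent standard Gaussian. The squared cost is at most $3\sum_i\EE[n_i;n_i\ge k]$. For a Poisson variable $n$ of mean $x$ we have $\EE[n;n\ge k]\le\min\{x,x^k\}\le x^s$. Now use \eqref{E:mom}.
\end{proof}

Let $g_i=N_c^{-1/2}$ for $i\in I_c$, so that $|g|^2=2$ and $\sum_ig_i\le\sqrt{2N}$. Put
\[
\hat z_i=g_iz_i,\qquad Y=\sum_i\hat z_i=Y_n+Y_d,\qquad\good=\{Y\le2k\},
\]
where $Y_d=g\cdot d$ and $Y_n=\sum_ig_i\min\{n_i,1\}$. Let $F^\good$ be the mixture $F_t$ with $\omega$ conditioned on $\good$; if $\PP(\good)=0$, set $F^\good=\gamma$. We write $e_j$ for the $j$-th elementary symmetric polynomial.

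\begin{lem}\label{L:F}
With $r=\min\{2\Delta,r_1\}$, we have $S(F_t)\le CNM_pe^{-rt}$.
\end{lem}

\begin{proof}
Consider first any symmetric law of $\omega$. Expand
\[
\EE\prod_i(1+u_i)=1+\sum_{j\ge1}h^{(j)},\qquad h^{(j)}=\sum_{|J|=j}\EE\prod_{i\in J}u_i(v_i).
\]
Terms with different $J$ are orthogonal, since $\int u_i\,d\gamma=0$. The number of sets $J$ with $j_1$ elements in $I_1$ and $j_2=j-j_1$ elements in $I_2$, when nonzero, is at least $N_1^{j_1}N_2^{j_2}/j^j$. All of them have the same value of $\EE\prod_{i\in J}z_i$. With \eqref{E:u}, this gives
\begin{equation}\label{E:hj}
\|h^{(j)}\|^2\le(Lj)^j\bigl(\EE\,e_j(\hat z)\bigr)^2,\qquad e_j(\hat z)\le Y^j/j! .
\end{equation}

We apply \eqref{E:hj} twice, using $\Ent h\le\log\|h\|^2$. For the uniform law on the permutations of a fixed $\omega$ within the groups, it gives $\|h\|^2\le\exp(eLY^2)$. Hence, by convexity,
\begin{equation}\label{E:split}
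S(F_t)\le S(F^\good)+eL\,\EE[Y^2;\good^c].
\end{equation}
For the law conditioned on $\good$, we have $Y^j\le(2k)^{j-1}Y$, and so
\[
S(F^\good)\le C\,\EE[Y\mid\good]^2\le C(\EE Y)^2 .
\]
It remains to estimate $(\EE Y)^2$ and $\EE[Y^2;\good^c]$.

First, $\EE Y\le\EE\,g\cdot(\eta+\xi)$, and $Y^2\one_{\good^c}\le4Y_n^2\one_{Y_n>k}+4Y_d^2\one_{Y_d>k}$. The summands of $Y_n$ lie in $[0,1]$. So on $\{Y_n>k\}$, for $2\le j\le k$, their $j$-th symmetric polynomial is at least $Y_n(Y_n-1)\cdots(Y_n-j+1)/j!\ge Y_n^2/C$. Lemma \ref{L:hid}(c) then gives
\begin{equation}\label{E:Yn}
\EE[Y_n^2\one_{Y_n>k}\mid\eta]\le C\min\{N,(g\cdot\eta)^2,(g\cdot\eta)^k\}.
\end{equation}

Suppose $s\le2$. The right side of \eqref{E:Yn} is at most $CN^{1-s/2}(g\cdot\eta)^s$. Since $Y\le C\sqrt N$, we also have $Y_d^2\le CN^{1-s/2}Y_d^s$ and $(\EE Y)^2\le CN^{1-s/2}(\EE Y)^s$. By \eqref{E:mom}, the $s$-th moments of $g\cdot\eta$ and $g\cdot\xi$ are at most $CN^{s/2}M_pe^{-r_1t}$. The lemma follows from \eqref{E:dxi} and Jensen's inequality.

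Suppose $s>2$, and let $\Phi(x)=\min\{x^2,x^s\}$. This function is comparable to the convex increasing function $\int_0^x\Phi(y)\,dy/y$. Thus \eqref{E:dxi}, \eqref{E:Yn} and Jensen's inequality give
\begin{equation}\label{E:bad}
\EE[Y^2;\good^c]\le C\,\EE\Phi(g\cdot\eta)+C\,\EE\Phi(g\cdot\xi).
\end{equation}
Since $r/2\le\min\{\Delta,(1-\eps)\lambda\}$, \eqref{E:sup} gives $\EE(g\cdot e^{-tH}\eta(0))^2\le CNM_pe^{-rt}$, and likewise for $\xi$. This bounds $(\EE Y)^2$. It also bounds \eqref{E:bad}, by \eqref{E:fluc} and the inequality $\Phi(x+x')\le4x^2+2^s|x'|^s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
We may assume that $S(f_0)$ and $M_p$ are finite. We use the HWI inequality of Otto and Villani in the form
\[
S(f)\le S(F)+W_2(f,F)\sqrt{\fish(f)},
\]
valid for laws of finite second moment with $f$ smooth and positive \cite[Corollary 20.13]{OT}. Apply it to $O_{2\sigma}f_t$ and $O_\sigma F_t$. The map $O_\sigma$ does not increase $S$ or $W_2$, and $2\sigma\fish(O_{2\sigma}f_t)\le S(f_t)$. With Lemmas \ref{L:smooth} and \ref{L:W} we obtain, for $t\ge T$,
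\begin{equation}\label{E:key}
S(f_t)\le S(F_t)+C\bigl(NM_pe^{-r_1t}S(f_t)\bigr)^{1/2}+\delta e^{-rT}S(f_{t-T}).
\end{equation}
Take $\delta=\frac14$, which fixes $\tau$ and $\sigma$. The middle term is at most $\frac12S(f_t)+CNM_pe^{-rt}$. By Lemma \ref{L:F}, the function $x(t)=e^{rt}S(f_t)$ therefore satisfies
\[
x(t)\le CNM_p+\tfrac12x(t-T)\qquad(t\ge T).
\]
For $t\le T$ we have $x(t)\le e^\tau S(f_0)$, because the entropy does not increase. Iteration completes the proof.
\end{proof}

\section{Exact Asymptotics and Cutoff}\label{S:asym}

Let $x_i=\EE X_i(t)^2-1$, and let $\gamma_t$ be the centered product Gaussian with variances $1+x_i$.

\begin{thm}\label{T:asym}
Fix $\lambda,\mu,p$ and $\eps>0$. Consider any sequence of $(N,m,f_0,t)$, with $f_0$ symmetric, along which $\Delta t\to\infty$, $\Lambda_p\ge(2+\eps)\Delta$, and $M_p+S(f_0)/N$ is bounded. Assume that
\begin{equation}\label{E:chaos}
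\min\{\Var a(V),\,Ne^{-2\Delta t}\}\to0 .
\end{equation}
Then
\[
S(f_t)=\bigl(\tfrac14\bar a^2+o(1)\bigr)Ne^{-2\Delta t},\qquad
\int f_t\log\frac{f_t}{\gamma_t}=o(Ne^{-2\Delta t}).
\]
\end{thm}

By Lemma \ref{L:Lam}, the hypothesis on $\Lambda_p$ forces $p>4$ and $\Delta\le2\lambda/(2+\eps)$. In particular the entries of $\psi$ are bounded. Condition \eqref{E:chaos} is automatic when $N$ is bounded. It is also automatic for product data, since then $\Var a(V)=O(1/N)$.

\begin{proof}
Put $\ell=\sqrt Ne^{-\Delta t}$. We use Section \ref{S:ent} with its parameter $\eps$ so small that $r_1\ge(2+\eps/2)\Delta$ for the present $\eps$. Then $r=2\Delta$.

Split $\RR^N$ into $\RR\psi$, its orthogonal complement among vectors constant on each group, and the two spaces of vectors of sum zero in one group. The four projections have bounded $\infty\to\infty$ norms. On each of the last three spaces, $H$ is a scalar larger than $\lambda\ge(1+\eps/2)\Delta$. Hence, in this norm,
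\begin{equation}\label{E:slow}
e^{-tH}=e^{-\Delta t}\bigl(\psi\psi^T/N+o(1)\bigr).
\end{equation}
So $x_i=(\psi_i\bar a+o(1))e^{-\Delta t}$ and $|x|^2=(\bar a^2+o(1))\ell^2$. Moreover,
\[
S(f_t)-\int f_t\log\frac{f_t}{\gamma_t}=\frac12\sum_i\bigl(x_i-\log(1+x_i)\bigr)=\tfrac14|x|^2+o(\ell^2).
\]
Thus only an upper bound on $S(f_t)$ is needed. By Theorem \ref{T:main}, the middle term of \eqref{E:key} is $o(\ell^2)$. The last term is at most $C\delta\ell^2$, with $C$ independent of $\delta$. It therefore suffices to prove, for each fixed $\sigma$, that
\begin{equation}\label{E:goal}
S(F_t)\le\tfrac14|x|^2+o(\ell^2).
\end{equation}

We make two preparations. Let $H_2(v)=v^2-1$, and write
\[
u_i=\tfrac12b_iH_2+w_i,\qquad b_i=(1+2n_i)(1-d_i)-1=2n_i-\tilde d_i .
\]
Lemma \ref{L:hid}(a) gives $\EE b_i=\rho^2x_i$. Since $\nu_{0,d}/\gamma=1-\frac d2H_2+O(d^2)$ and $\nu_{1,d}/\gamma=1+H_2+O(d)$,
\[
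\|w_i\|\le C\bigl(d_i^2+d_i\one_{n_i=1}+n_i\one_{n_i\ge2}\bigr)\le C(n_i+\tilde d_i).
\]
The first moments of $\eta_i,\xi_i$ are $O(e^{-\Delta t})$. By \eqref{E:mom} and \eqref{E:hold}, their second moments are $o(e^{-\Delta t})$. Using $\EE d_i^2\le\EE\xi_i^2$, $\EE[n_i;n_i\ge2]\le\EE\eta_i^2$, and Cauchy--Schwarz for the middle term, we obtain
\begin{equation}\label{E:w}
\EE\|w_i\|=o(e^{-\Delta t}).
\end{equation}

Next, $(1+u)\log(1+u)-u\le\frac12u^2+\min\{u^2,|u|^3\}$ for $u\ge-1$. Any linear combination $U$ of the $H_2(v_i)$ satisfies $\int U^4d\gamma\le C\|U\|^4$. Hence, for every density $1+u$ relative to $\gamma$,
\begin{equation}\label{E:taylor}
\Ent(1+u)\le\tfrac12\|U\|^2+C\bigl(\|U\|^3+\|U\|\,\|u-U\|+\|u-U\|^2\bigr).
\end{equation}
By passing to subsequences, we need only consider the following two cases.

\medskip\noindent\emph{Case 1: $\ell\to0$.}
By \eqref{E:slow} and \eqref{E:fluc}, $g\cdot\eta$ and $g\cdot\xi$ have first moments $O(\ell)$ and $s$-th moments $O(\ell^s+e^{-r_1t})=o(\ell^2)$. By \eqref{E:hold}, their second moments are $o(\ell)$. By \eqref{E:bad}, $\EE[Y^2;\good^c]=o(\ell^2)$, and in particular $\PP(\good)\to1$.

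We also have $\EE Y_d^2=o(\ell)$ and $\EE Y_n^2\le\EE(g\cdot\eta)^2+\EE\,g\cdot\eta=O(\ell)$. Consequently
\[
\EE\,e_2(\hat z)\le\EE(g\cdot\eta)^2+\EE Y_nY_d+\EE Y_d^2=o(\ell).
\]
On $\good$ we have $e_j(\hat z)\le e_2(\hat z)(2k)^{j-2}/(j-2)!$. So \eqref{E:hj} shows that the components of $F^\good/\gamma$ with $j\ge2$ have total norm $o(\ell)$.

The first component is $\PP(\good)^{-1}\sum_i\EE[u_i(v_i);\good]$. Symmetry gives
\[
\Bigl\|\sum_i\EE[u_i(v_i);\good^c]\Bigr\|\le C\,\EE[Y;\good^c]=o(\ell).
\]
By \eqref{E:w} and orthogonality, the first component is thus within $o(\ell)$ of $U=\frac12\rho^2\sum_ix_iH_2(v_i)$. Since $\|U\|^2=\frac12\rho^4|x|^2$, \eqref{E:taylor} and \eqref{E:split} prove \eqref{E:goal}.

\medskip\noindent\emph{Case 2: $\ell$ is bounded away from zero and $\Var a(V)\to0$.}
For each $i$, let $J_i$ be the set of indices $j\ge i$ in the group of $i$. Write $\langle\cdot\rangle_i$ for the average over $J_i$. Take a sample from $F_t$. Condition on its first $i-1$ coordinates, on their hidden states, and on the multiset of hidden states in each group. By symmetry, the $i$-th coordinate then has law $(1+\langle u\rangle_i)\gamma$. The chain rule and convexity give
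\begin{equation}\label{E:chain}
S(F_t)\le\sum_i\EE\,\Ent\bigl(1+\langle u\rangle_i\bigr).
\end{equation}

With $c=\min\{1,4/s\}$, we claim that
\begin{equation}\label{E:var}
\EE\Var(\langle n\rangle_i\mid V)+\EE\Var(\langle\tilde d\rangle_i\mid V)\le Ce^{-c\Delta t}/|J_i| .
\end{equation}
The first term equals $\EE\langle\eta\rangle_i/|J_i|+\EE\Var(\langle\eta\rangle_i\mid V)$, so we may apply \eqref{E:fluc} to the vector $\one_{J_i}/|J_i|$. By \eqref{E:dxi}, the second is at most $\EE\Var(\langle\xi\rangle_i\mid V)$. The part of this variance conditional on $\xi(0)$ is again bounded by \eqref{E:fluc}. The rest is at most $Ce^{-2\Delta t}/|J_i|$, because the $\xi_j(0)$ are independent given $V$. This proves \eqref{E:var}.

By Lemma \ref{L:hid}(a) and \eqref{E:slow}, in mean square and uniformly in $i$,
\[
\EE[\langle b\rangle_i\mid V]=\rho^2\psi_i\,a(V)e^{-\Delta t}+o(e^{-\Delta t})=\rho^2x_i+o(e^{-\Delta t}).
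\]
To treat the remainders $w_j$, put $D_i=\EE[\langle n+\tilde d\rangle_i\mid V]$. Then $\EE D_i^s\le Ce^{-s\Delta t}$, and
\[
\|\langle w\rangle_i\|\le\min\{\|\langle w\rangle_i\|,CD_i\}+C\,\bigl|\langle n+\tilde d\rangle_i-D_i\bigr| .
\]
By \eqref{E:w} and \eqref{E:hold}, the minimum has second moment $o(e^{-2\Delta t})$. Combining these bounds with \eqref{E:var} gives
\[
\sum_i\EE\bigl\|\langle u\rangle_i-\tfrac12\rho^2x_iH_2\bigr\|^2\le o(\ell^2)+Ce^{-c\Delta t}\log N=o(\ell^2),
\]
where the last step uses $\log N=\log\ell^2+2\Delta t$. Apply \eqref{E:taylor} to each term of \eqref{E:chain}, with $U=\frac12\rho^2x_iH_2$. Summing and using Cauchy--Schwarz proves \eqref{E:goal}.
\end{proof}

\begin{cor}
Let $N\to\infty$ with $\Lambda_p\ge(2+\eps)\Delta$ and $M_p+S(f_0)/N$ bounded. Suppose that $a(V)$ converges in mean square to a constant $a_\infty$. For $y\in\RR$ and $t=(\frac12\log N+y)/\Delta$,
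\[
S(f_t)\to\tfrac14a_\infty^2e^{-2y},\qquad
\tfrac12\int|f_t-\gamma|\to\operatorname{erf}\bigl(\tfrac14|a_\infty|e^{-y}\bigr).
\]
\end{cor}

\begin{proof}
The first limit is Theorem \ref{T:asym}. That theorem and Pinsker's inequality allow us to replace $f_t$ by $\gamma_t$ in the second. By the central limit theorem, $\log(\gamma_t/\gamma)$ converges under $\gamma$ to a Gaussian with variance $\varsigma^2=\frac12a_\infty^2e^{-2y}$ and mean $-\varsigma^2/2$. Hence $\int(1-\gamma_t/\gamma)_+\,d\gamma\to\operatorname{erf}(\varsigma/\sqrt8)$.
\end{proof}

\section{Decay Rate of an Individual Solution}\label{S:rate}

In this section $N$, $m$ and $f_0$ are fixed, and constants may depend on them. We assume only that $S(f_0)<\infty$, which implies $\EE|V|^2<\infty$. Symmetry is not required. Define
\[
\rate=\liminf_{t\to\infty}\Bigl(-\frac1t\log S(f_t)\Bigr),\qquad p_*=\sup\{p:\EE|V|^p<\infty\}\in[2,\infty].
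\]
The space $\mathcal H_j$ spanned by the Hermite polynomials of total degree $j$ is invariant under $\el$. Call an eigenvalue \emph{excited} if it has an eigenfunction $P\in\mathcal H_j$, $j\ge1$, with $\EE|V|^j<\infty$ and $\EE P(V)\ne0$. Let $\kappa_0\in[\Delta,\infty]$ be the infimum of the excited eigenvalues.

\begin{thm}\label{T:rate}
We have $\min\{\rate,\Lambda_\infty\}=\min\{2\kappa_0,\Lambda_{p_*}\}$. In particular, if $\bar a\ne0$ or $\Lambda_{p_*}\le2\Delta$, then
\[
\rate=\min\{2\Delta,\Lambda_{p_*}\}.
\]
\end{thm}

Every $p_*\in[2,\infty]$ occurs for symmetric product data of finite entropy with $\bar a\ne0$. Since $\Lambda_p$ is continuous, no rate above $\min\{2\Delta,\Lambda_p\}$ is possible in Theorem \ref{T:main}.

\begin{proof}
\emph{Lower bound on $\rate$.} Let $p\ge2$ with $\EE|V|^p<\infty$, and let $0<r<\min\{2\kappa_0,\Lambda_p\}$. Take $\sigma$ from Lemma \ref{L:smooth} with $\delta=\frac12$. Iterating that lemma shows that $S(f_t)=O(e^{-rt})$ as soon as $S(O_{2\sigma}f_t)=O(e^{-rt})$.

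Let $K(w,A)$ be the density, relative to $\gamma$, of the Gaussian with mean $e^{-2\sigma}w$ and covariance $I-e^{-4\sigma}AA^T$. By \eqref{E:rep}, $O_{2\sigma}f_t/\gamma=\EE K(A_tV,A_t)$. The generating function of the Hermite polynomials shows that the component $K_j\in\mathcal H_j$ is a homogeneous polynomial of degree $j$ in $(w,A)$. On $\{|w|\le1,\|A\|\le1\}$ the map $K$ is smooth with values in $L^2(\gamma)$. Taylor's formula gives, on this set,
\[
\Bigl\|K-1-\sum_{1\le j\le p}K_j\Bigr\|\le C(|w|^p+\|A\|^p).
\]
For $|w|>1$, both $\Ent K$ and the norms $\|K_j\|$ with $j\le p$ are at most $C|w|^p$. Expanding in eigenfunctions gives $\|\EE K_j\|\le Ce^{-rt/2}$ for $1\le j\le p$.

By \eqref{E:two}, the event $E=\{|A_tV|\le1\}$ has probability tending to $1$, and $\|\EE[K-1;E]\|\le Ce^{-rt/2}$. For large $t$, convexity now gives
\[
S(O_{2\sigma}f_t)\le\frac{\|\EE[K-1;E]\|^2}{\PP(E)}+C\,\EE|A_tV|^p\le Ce^{-rt}.
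\]
Thus $\rate\ge\min\{2\kappa_0,\Lambda_{p_*}\}$.

\medskip\noindent\emph{Upper bound from an excited eigenvalue.} Let $\kappa$ be excited, with eigenfunction $P\in\mathcal H_j$, and suppose $2\kappa<\Lambda_{p_*}$. Choose $p\ge\max\{j,2\}$ with $\EE|V|^p<\infty$ and $\Lambda_p>2\kappa$. In \eqref{E:rep} we have $|X(t)|\le|A_tV|+|Z|$. So the integral of $|P|(f_t+\gamma)$ over $\{|v|>t\}$ is $O(e^{-\Lambda_pt})$. On $\{|v|\le t\}$ we use Pinsker's inequality, and obtain
\[
|\EE P(V)|e^{-\kappa t}=\Bigl|\int P\,(f_t-\gamma)\Bigr|\le Ct^j\sqrt{S(f_t)}+Ce^{-\Lambda_pt}\qquad(t\ge1).
\]
Hence $\rate\le2\kappa$.

\medskip\noindent\emph{Upper bound from the tail.} Suppose that $\Lambda_{p_*}<\min\{\rate,\Lambda_\infty\}$. Choose $p>p_*$ at which $\Lambda$ is differentiable and $\Lambda_p<\min\{\rate,\Lambda_\infty\}$. By concavity, the derivative $b$ at $p$ is positive.

The variational formula for entropy gives $\int_Ef_t\le S(f_t)+(e-1)\gamma(E)$ for every Borel set $E$. Since the noise in \eqref{E:rep} is symmetric,
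\begin{equation}\label{E:tail}
\PP(|A_tV|>t)\le2\,\PP(|X(t)|>t)\le Ce^{-\Lambda_pt}.
\end{equation}

We compare this with a lower bound obtained by Cram\'er's tilting argument. Fix $0<\delta<b$ and a unit vector $v$, and put $W=|A_tv|$. For small $u>0$, \eqref{E:two} gives, uniformly in $v$,
\begin{align*}
\EE[W^p;W<e^{-(b+\delta)t}]&\le e^{-u(b+\delta)t}\,\EE W^{p-u}=o(e^{-\Lambda_pt}),\\
\EE[W^p;W>e^{-(b-\delta)t}]&\le e^{u(b-\delta)t}\,\EE W^{p+u}=o(e^{-\Lambda_pt}).
\end{align*}
The lower bound in \eqref{E:two} then gives $\PP(W\ge e^{-(b+\delta)t})\ge c\,e^{-\Lambda_pt+p(b-\delta)t}$ for large $t$. Since $V$ is independent of $A_t$, \eqref{E:tail} implies
\[
\PP\bigl(|V|>te^{(b+\delta)t}\bigr)\le Ce^{-p(b-\delta)t}
\]
for all large $t$. Therefore $p_*\ge p(b-\delta)/(b+\delta)$. Letting $\delta\to0$ contradicts $p>p_*$.

The three bounds prove the first formula. The second follows because $2\Delta<\Lambda_\infty$ and $\kappa_0\ge\Delta$, with $\kappa_0=\Delta$ when $\bar a\ne0$.
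\end{proof}

\begin{xrem}
By Lemma \ref{L:Lam}, there is a unique $p_c\ge4$ with $\Lambda_{p_c}=2\Delta$. A solution has $\rate\ge2\Delta$ if and only if $p_*\ge p_c$, and it has $\rate=\Delta$ if and only if $p_*=2$. Corollary \ref{C:full} shows that $p_c\to4$ as $N\to\infty$ with $m\le2N/5$. In contrast, if $m=N-1$ and $\mu>\lambda$, then $\Delta\to\lambda$ and $\Gamma_p\to2\lambda(1-c_p)$, so $p_c\to\infty$.
\end{xrem}

\section{Conclusion}

For data with enough moments, the entropy per particle decays at twice the spectral gap, uniformly in the size of the system. For product data its leading term is the entropy of a Gaussian with two temperatures. With fewer moments, the rate is set by rare histories in which a large initial velocity survives.

Some points remain open. When $\Lambda_p\le2\Delta$, our uniform bound loses an arbitrarily small fraction of the exponent, and we have not determined the subexponential factor. Theorem \ref{T:rate} does not distinguish between rates above $\Lambda_\infty$, which can occur only when $\bar a=0$. Finally, the estimates that are uniform in $N$ use the permutation symmetry of the model, so a chain of particles would need another argument.

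\appendix
\section{Appendix: The Spectral Gap}\label{A:gap}

We check that the smaller root $\Delta$ of $\Xi$ is the gap of $\el$ on all of $L^2(\gamma)$. This eigenvalue was computed in \cite{TV}, where it was shown to be the gap for $N=2$. For boundary-driven energy exchange models, see \cite{CQS}.

Since $H\psi=\Delta\psi$, we have $\el a=\Delta a$. Conversely, identify $\mathcal H_j$ with the symmetric $j$-tensors. By \eqref{E:rep}, $e^{-t\el}$ acts on them as $\EE A_t^{\otimes j}$. For $j=1$ this matrix is diagonal, with norm $e^{-2\lambda t}\le e^{-\Delta t}$. For $j\ge2$, move the first factor across the inner product and use $\|A_t\|\le1$:
\[
\langle F,A_t^{\otimes j}F\rangle\le\bigl|(A_t^T\otimes I\otimes\cdots\otimes I)F\bigr|\,\bigl|(I\otimes A_t\otimes I\otimes\cdots\otimes I)F\bigr| .
\]
The matrices $A_t$ and $A_t^T$ have the same law. By Cauchy--Schwarz and \eqref{E:two} with $p=2$, the expectation of the right side is at most $c^{-1}e^{-\Delta t}|F|^2$. Letting $t\to\infty$ shows that every eigenvalue of $\el$ on $\mathcal H_j$, $j\ge1$, is at least $\Delta$.

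\end{document}
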